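\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{case}{Case}
\newcommand{\exc}{\operatorname{exc}}

\title{The Thomassen--Jackson orientation conjecture\\ holds for dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomassen and Jackson conjectured that every $2k$-connected graph has a $k$-strong orientation. This is known only for $k\le 2$, and the best published bounds on the connectivity needed are quadratic in $k$. We prove the conjecture, with its exact value $2k$, for all large dense graphs. More precisely, for every $\alpha>0$ there is an $n_0$ such that, for every $k$, every $2k$-connected graph with $n\ge n_0$ vertices and minimum degree at least $\alpha n$ has a $k$-strong orientation. The integer $k$ may be linear in $n$ and the graph may be $2k$-regular. The orientation can be chosen so that the in-degree and the out-degree of each vertex differ by at most one. The conjecture remains open for sparse graphs.
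\end{abstract}
\noindent{\bf Keywords:} Orientation, arc-reversal, vertex-connectivity, element-connectivity, dense graph

\section{Introduction}

Graphs in this paper are finite and simple. Multigraphs may have parallel edges but no loops. A digraph is {\bf $\mathbf{k}$-strong} if it has at least $k+1$ vertices and stays strongly connected whenever fewer than $k$ vertices are deleted. The {\bf excess} of a vertex $v$ is $\exc(v)=d^+(v)-d^-(v)$, and an orientation is {\bf smooth} if $|\exc(v)|\le 1$ for all $v$. We write $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$, $d(v,X)$ for the number of neighbours of $v$ in $X$, and $N(I)$ for the set of vertices with a neighbour in $I$.

For arc-connectivity, the orientation problem was solved by Nash-Williams.

\begin{theorem}\cite{NW}\label{thm:NW}
Every $2k$-edge-connected multigraph has an orientation in which at least $k$ arcs enter each non-empty proper set of vertices.
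\end{theorem}

Vertex-connectivity behaves much worse. Thomassen \cite{T15} characterized the graphs with a 2-strong orientation, following the Eulerian case due to Berg and Jord\'an \cite{BJ}. For each $k\ge3$, however, Durand de Gevigney \cite{DdG} proved that it is NP-hard to recognize the graphs with a $k$-strong orientation. Bang-Jensen, H\"orsch and Kriesell \cite{BHK} then showed that natural optimization versions, such as minimizing the number of arcs reversed, are NP-hard already for $k=2$. Thus one cannot expect a good characterization of the digraphs that can be made $k$-strong by reversing arcs, and the main question is which connectivity of the underlying graph is enough. Thomassen and Jackson proposed the exact analogue of Theorem \ref{thm:NW}.

\begin{conjecture}\cite[Conjecture 11]{T89}\label{conj}
Every $2k$-connected graph has a $k$-strong orientation.
\end{conjecture}

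Conjecture \ref{conj} holds for $k=1$ by Robbins' theorem and for $k=2$ by \cite{T15}. It is open for every $k\ge3$. Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi \cite{GJKV} were the first to show that some connectivity suffices, namely $320k^2$. Bai, Bang-Jensen and Yan \cite{BBY} lowered this to $(8+o(1))k^2$. These bounds say nothing about graphs on $n$ vertices once $k>\sqrt n$. Sharp results are known for particular families, such as hypercubes \cite{LCC}; see also \cite{CZ}. For dense graphs, a recent theorem of Bang-Jensen and Wei \cite{BW} implies that minimum degree $\lfloor (n+k-1)/2\rfloor$ forces a $k$-strong orientation when $k$ is fixed and $n$ is large.

Our main result proves Conjecture \ref{conj} at every positive density, and for all $k$ at once.

\begin{theorem}\label{thm:main}
For every $\alpha>0$ there is an integer $n_0$ such that the following holds for all positive integers $k$. Every $2k$-connected graph with $n\ge n_0$ vertices and minimum degree at least $\alpha n$ has a smooth $k$-strong orientation.
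\end{theorem}

The value $2k$ is best possible. Indeed, two cliques of the same order $m\ge 2k$ joined by a matching with $2k-1$ edges form a dense $(2k-1)$-connected graph with no $k$-strong orientation. When $k$ is linear in $n$, the degree condition is automatic.

\begin{corollary}
For every $\alpha>0$ and all sufficiently large $n$, every $2k$-connected graph on $n$ vertices with $k\ge\alpha n$ has a $k$-strong orientation. If the graph is Eulerian, then the orientation can be chosen Eulerian.
\end{corollary}

In this range there may be no slack at all. In a $2k$-regular graph, every vertex and every edge-cut of size $2k$ must be exactly balanced, so orienting the edges independently at random does not work. Balance alone is not enough either. For odd $m$, substituting regular tournaments of order $m$ for the vertices of a directed triangle gives an Eulerian orientation of $K_{3m}$ with a separator of size $m$.

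Our proof combines an exact argument, for the cuts that have bounded slack, with a random one for all other cuts. In Section \ref{sec:pair}, we prove the exact ingredient. It is an orientation lemma for element-connectivity which constrains only two edges at each non-terminal vertex. In Section \ref{sec:constr}, we apply it to a contraction of the graph with boundedly many vertices. We then lift the result at random, without changing any degree or cut in the contraction. In Section \ref{sec:main}, we show that the resulting orientation is $k$-strong. Section \ref{sec:rem} contains a consequence for arc-reversals and two open problems.

\section{Pairings and element-connectivity}\label{sec:pair}

Let $H$ be a multigraph with a set $T$ of {\bf terminals}. The edges and the non-terminal vertices of $H$ are its {\bf elements}. We say that $T$ is {\bf $\boldsymbol{\ell}$-connected in $H$} if the terminals lie in one component after any set of fewer than $\ell$ elements is deleted. By Menger's theorem, this means that any two terminals are joined by $\ell$ element-disjoint paths. Similarly, $T$ is {\bf $\mathbf{k}$-strong} in an orientation of $H$ if every terminal can reach every other one after any set of fewer than $k$ elements is deleted.

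Kir\'aly and Lau \cite{KL} proved that if $T$ is $2k$-connected in $H$, then $H$ has an orientation with $k$ element-disjoint paths from one given terminal to each of the others. We need paths in both directions, and we need to keep most of the orientation at our disposal. Like Kir\'aly and Lau, we start from a reduction step of Hind and Oellermann. The way in which we remove a terminal is related to the hypergraph splitting-off of B\'erczi, Chandrasekaran, Kir\'aly and Kulkarni \cite{BCKK}.

\subsection{Preliminaries on trees}

The following theorem is also proved in \cite{CK}.

\begin{theorem}\cite{HO}\label{thm:HO}
Let $T$ be $\ell$-connected in $H$ and let $e$ be an edge joining two non-terminals. Then $T$ is $\ell$-connected in $H-e$ or in $H/e$.
\end{theorem}

A subgraph {\bf crosses} a partition of $T$ into two non-empty sets if it meets both sets. Suppose that $H$ has a family of element-disjoint connected subgraphs such that every such partition is crossed by at least $\ell$ members. Then $T$ is $\ell$-connected in $H$, because deleting fewer than $\ell$ elements leaves one of these members intact. We use the following standard converse.

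\begin{proposition}\label{prop:trees}
If $T$ is $\ell$-connected in $H$, then $H$ contains element-disjoint trees such that the leaves of each tree are precisely its terminals, and every partition of $T$ into two non-empty sets is crossed by at least $\ell$ of the trees.
\end{proposition}

\begin{proof}
Subdivide each edge joining two terminals. Then apply Theorem \ref{thm:HO} repeatedly until no two non-terminals are adjacent. In the resulting multigraph, every partition of $T$ has at least $\ell$ non-terminals with neighbours in both classes, since deleting these vertices separates the classes.

Each non-terminal with at least two neighbours arose by contracting a connected set of non-terminals, and these sets are disjoint. Take a spanning tree of each set and add one edge to each neighbouring terminal. Finally, remove non-terminal leaves as long as there are any, and undo the subdivisions.
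\end{proof}

\subsection{The pairing lemma}

A {\bf pairing} of $H$ assigns to each vertex $v$ some pairwise disjoint pairs of edges incident with $v$. An orientation {\bf respects} the pairing if, in each pair at $v$, one edge enters $v$ and the other leaves $v$. The pairs link the edges into open and closed trails. Directing each trail shows that every pairing is respected by some orientation.

\begin{lemma}\label{lem:pair}
Let $T$ be $2k$-connected in $H$. Then $H$ has a pairing, with at most one pair at each non-terminal, such that $T$ is $k$-strong in every orientation that respects it.
\end{lemma}

\begin{proof}
We use induction on $|T|$. For $|T|\le1$, the empty pairing works. Let $|T|\ge2$ and $b\in T$. Let $H_0$ be the union of the trees $F_1,\dots,F_h$ given by Proposition \ref{prop:trees} for $\ell=2k$. Then $T$ is $2k$-connected in $H_0$.

Form $H_1$ from $H_0$ by replacing $b$ with a clique of new non-terminals $b_e$, one for each edge $e$ at $b$, where $b_e$ becomes the new end of $e$. A path of $H_0$ that passes through $b$ along $e$ and $f$ can use the edge $b_eb_f$ instead. Hence $T-b$ is $2k$-connected in $H_1$. Apply Proposition \ref{prop:trees} to $H_1$ and $T-b$ to obtain trees $F'_1,F'_2,\dots$. Now form $H_2$ from $H_1$ by deleting the edges of the clique and identifying, for each $j$, the vertices $b_e$ that lie in $F'_j$. The images of the trees $F'_j$ are connected and element-disjoint, so $T-b$ is $2k$-connected in $H_2$. Note that $H_2$ is just $H_0$ with $b$ split into several non-terminals.

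Take the pairing of $H_2$ given by the induction hypothesis and regard it as a pairing of $H_0$. Every non-terminal of $H_0$ has degree at least 2. If it has no pair yet, give it one consisting of two edges of $H_0$. At $b$, add pairs until at most one edge of $H_0$ is unpaired. Let $D$ be an orientation of $H$ that respects this pairing.

The edges of $H_0$ at $b$ lie in distinct trees $F_i$, and there are at least $2k$ of them. So at least $k$ of them enter $b$. Every non-terminal of $F_i$ is entered by an arc of $F_i$. Hence, if we start with the arc of $F_i$ entering $b$ and follow arcs of $F_i$ backwards, we arrive at a leaf other than $b$. This gives $k$ element-disjoint paths from $T-b$ to $b$. In the same way, we obtain $k$ element-disjoint paths from $b$ to $T-b$.

Delete fewer than $k$ elements from $D$. The terminals of $T-b$ can still reach each other, because they can do so in the corresponding orientation of $H_2$. Moreover, one path from $T-b$ to $b$ and one path from $b$ to $T-b$ survive. So $T$ is $k$-strong in $D$.
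\end{proof}

\section{The construction}\label{sec:constr}

This section and the next one prove Theorem \ref{thm:main}. Suppose that the theorem fails for some $\alpha>0$. Then there is a sequence of counterexamples $G=(V,E)$, each with its own value of $k$, whose orders $n$ tend to infinity. The minimum degree $\delta$ of $G$ satisfies
\[
\delta\ge\max\{2k,\alpha n\}.
\]
All asymptotic notation refers to this sequence, and we always assume that $n$ is sufficiently large. We shall pass to subsequences a bounded number of times.

We use two standard tools. The first is Hakimi's theorem on prescribed degrees, stated in terms of excess.

\begin{theorem}\cite{H}\label{thm:hakimi}
Let $R$ be a graph and $g:V(R)\to\mathbb Z$. Suppose that $g(v)\equiv d_R(v) \pmod 2$ for all $v$, and that $|\sum_{v\in Z}g(v)|\le e_R(Z,V(R)-Z)$ for all $Z\subseteq V(R)$. Then $R$ has an orientation with $\exc=g$.
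\end{theorem}

\begin{theorem}\cite{McD}\label{thm:mcd}
Let $f$ be a function of $h$ independent random variables such that changing one variable changes $f$ by at most $c$. Then $\Pr(|f-\mathbb Ef|\ge t)\le2\exp(-2t^2/(c^2h))$.
\end{theorem}

\subsection{Parts, splits and cores}\label{sec:parts}

Decomposing a dense graph into boundedly many expanding pieces is a common technique, see for example \cite{KLOS}. The following simple version is enough for us.

\begin{proposition}\label{prop:parts}
There is a partition of $V$ into {\bf parts} such that every part $P$ satisfies $|P|-1\ge\alpha n/2$ and
\begin{equation}\label{eq:expand}
e(Z,P-Z)\ge\tfrac{\alpha}{2}\,|Z|\,|P-Z|\qquad\text{for all }Z\subseteq P.
\end{equation}
In particular, every vertex has at least $\alpha^2n/4$ neighbours in its own part.
\end{proposition}

\begin{proof}
Choose a partition that minimizes the number of edges between different parts plus $\frac\alpha2\sum_P\binom{|P|}2$. Splitting a part does not decrease this quantity, which gives (\ref{eq:expand}). Merging two parts $P,Q$ does not decrease it either, so $e(P,Q)\le\frac\alpha2|P||Q|$. Summing over $Q$, we see that some vertex of $P$ has at most $\alpha n/2$ neighbours outside $P$. This vertex has at least $\alpha n/2$ neighbours in $P$.
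\end{proof}

There are fewer than $2/\alpha$ parts, so we may assume that their number is constant. A {\bf split} is an ordered partition $\pi=(A,B)$ of $V$ into two non-empty unions of parts. Put $\beta=\alpha/1200$. For each split $\pi=(A,B)$, we fix the following objects:
\begin{itemize}
\item the set $L_\pi$ of vertices with at least $\beta n$ neighbours on the opposite side of $\pi$,
\item the bipartite graph $G_\pi$ formed by $A-L_\pi$, $B-L_\pi$ and the edges between them,
\item a maximum matching $M_\pi$ of $G_\pi$,
\item a maximal matching $J_\pi$ among the edges of $G_\pi$ that are not in $M_\pi$.
\end{itemize}
Let $\sigma_\pi=|L_\pi|+|J_\pi|$. After passing to a subsequence, each $\sigma_\pi$ is either bounded or tends to infinity. We call $\pi$ {\bf tight} in the first case and {\bf loose} in the second.

Let $W$ be the union of the sets $L_\pi\cup V(J_\pi)$ over all tight splits. We may assume that $|W|$ is constant. By the maximality of $J_\pi$,
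\begin{equation}\label{eq:matching}
\text{for a tight split $(A,B)$, the edges between $A-W$ and $B-W$ form a matching.}
\end{equation}
Pass to a further subsequence in which, for each $w\in W$ and each part $P$, the number $d(w,P)$ is either bounded or tends to infinity. Let $U$ consist of $W$ and of all neighbours in $P$ of $w$, for those pairs $(w,P)$ for which $d(w,P)$ is bounded. Then $|U|=O(1)$. The sets $P-U$ are called {\bf cores}. By construction,
\begin{equation}\label{eq:many}
\text{if $w\in W$ has a neighbour in a core $C$, then $d(w,C)\to\infty$.}
\end{equation}

\subsection{Orienting the contracted graph}

Let $G'$ be the multigraph obtained from $G$ by contracting each core to a terminal and deleting loops. Its non-terminals are the vertices of $U$. Any two vertices of $G$ are joined by $2k$ internally disjoint paths, so the set $T$ of terminals is $2k$-connected in $G'$.

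A {\bf bundle} is the set of all edges of $G'$ between two given vertices. There are $O(1)$ bundles, and every edge of $G$ lies either inside a core or in a bundle. In an orientation, the {\bf surplus} of a bundle is the absolute difference between the numbers of its arcs in the two directions.

\begin{lemma}\label{lem:model}
The multigraph $G'$ has a smooth orientation $D'$ in which $T$ is $k$-strong and every bundle has surplus $O(1)$.
\end{lemma}

\begin{proof}
Start with the pairing from Lemma \ref{lem:pair}. At each $u\in U$, pair the remaining edges within their bundles as far as possible. Then add pairs until at most one edge is unpaired at each vertex of $G'$. An orientation respecting this pairing is smooth, and $T$ is $k$-strong in it. Since $u$ had at most one pair to begin with, every bundle at $u$ has surplus at most 3.

Consider the auxiliary digraph on $T$ which has one arc for each bundle between terminals with surplus at least 2, pointing in the majority direction. If it has a directed cycle, reverse one majority arc in each bundle of that cycle. This amounts to reversing a directed cycle through terminals only, so it changes no excess. For any $S\subseteq U$ and any partition $(X,Y)$ of $V(G')-S$, it also keeps the number of arcs from $Y$ to $X$. Hence $T$ remains $k$-strong. The total surplus decreases, so eventually the auxiliary digraph is acyclic.

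At that point, all other bundles have surplus at most 3. So the surpluses on the auxiliary digraph form an acyclic flow whose net value at each terminal is $O(1)$. They are therefore $O(1)$ as well.
\end{proof}

\subsection{A random partial orientation}

We first divide the bundles into types. Let $\pi=(A,B)$ be a split. Every edge of $J_\pi$ meets at most two edges of $M_\pi$, and each of these meets at most one other edge of $J_\pi$. So we can choose $J'_\pi\subseteq J_\pi$ with $|J'_\pi|\ge|J_\pi|/3$ such that no edge of $M_\pi$ meets two edges of $J'_\pi$. An edge of $M_\pi$ is {\bf $\boldsymbol\pi$-marked} if its end in $A$ belongs to an edge of $J'_\pi$. Two edges of a bundle have the same {\bf type} if, for every split $\pi$, they agree on whether they lie in $M_\pi$ and on whether they are $\pi$-marked. There are $O(1)$ types.

In each bundle, group the edges into disjoint pairs of the same type, called {\bf twins}. Do this so that the number of edges left over is $O(1)$ but at least the surplus of the bundle in $D'$. This number has the same parity as the surplus. We can therefore direct the leftover edges so that they have the same surplus as the bundle has in $D'$, in the same direction. We call them {\bf fixed}. There are $O(1)$ fixed edges in total.

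Put $p=n^{-1/5}$ and make the following {\bf choices} independently.
\begin{itemize}
\item Each pair of twins is directed so that its two edges are opposite in $G'$. The two ways of doing this are equally likely.
\item Each edge inside a core is {\bf reserved}, and stays undirected, with probability $p$. It receives each of its two directions with probability $(1-p)/2$.
\end{itemize}
Let $D_0$ be the resulting partial orientation of $G$. Whatever the choices are, every bundle has as many arcs in each direction in $D_0$ as it has in $D'$.

To control all vertex-cuts, we approximate them by members of a small family. For non-empty sets $I,I'\subseteq V$ of size at most $\log^2n$, consider the pair
\[
(X^*,Y^*)=\bigl(N(I)-N(I'),\;N(I')-N(I)\bigr).
\]
Its {\bf trimming} is obtained by removing from each of the two sets, simultaneously, the vertices with at least $n^{0.95}$ neighbours in the other set. These pairs and their trimmings are called {\bf sketches}. There are $e^{O(\log^3n)}$ sketches. For each sketch $(X^*,Y^*)$, put $S^*=V-X^*-Y^*$ and fix a maximum matching $M^*$ between $X^*$ and $Y^*$.

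\begin{proposition}\label{prop:sketch}
Every sketch satisfies $|S^*|+|M^*|\ge2k$.
\end{proposition}

\begin{proof}
By K\H onig's theorem, some set $Q$ of $|M^*|$ vertices covers all edges between $X^*$ and $Y^*$. If $X^*\subseteq Q$, then $S^*\cup Q$ contains $N(I)$, which has at least $2k$ vertices. The case $Y^*\subseteq Q$ is symmetric. Otherwise, $S^*\cup Q$ is a separator of $G$.
\end{proof}

\begin{lemma}\label{lem:random}
With probability $1-o(1)$, the partial orientation $D_0$ has all of the following properties.
\begin{enumerate}[(a)]
\item For all distinct $u,v\in V$, at least $\delta/6$ in-neighbours of $u$ other than $v$ are out-neighbours of $v$ or are not adjacent to $v$ in $G$. The same holds with all directions reversed.
\item If $X,Y$ are disjoint and $e(X,Y)\ge5n$, then there is an arc from $Y$ to $X$.
\item For every sketch, at least $|M^*|/2-n^{0.9}$ edges of $M^*$ are directed from $Y^*$ to $X^*$. Moreover, every $v\in V$ has
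\begin{itemize}
\item at least $d(v,Y^*)/5-n^{0.9}$ in-neighbours $x\in Y^*$ whose edge in $M^*$, if there is one, enters $x$, and
\item at least $d(v,X^*)/5-n^{0.9}$ out-neighbours $x\in X^*$ whose edge in $M^*$, if there is one, leaves $x$.
\end{itemize}
\item For every loose split $\pi=(A,B)$, the graph $G_\pi$ has a matching with at least $|M_\pi|/2+|J_\pi|/24-o(\sigma_\pi)$ edges, all directed from $B$ to $A$.
\item Let $(A,B)$ be a tight split. Every $w\in W\cap B$ with a neighbour in $A-U$ has at least $|W|$ out-neighbours in $A-U$ that receive no arc from $B-W$. Every $w\in W\cap A$ with a neighbour in $B-U$ has at least $|W|$ in-neighbours in $B-U$ that send no arc to $A-W$.
\item Every vertex in a core has $|\exc_{D_0}(v)|\le n^{0.6}$. For every core $C$ and every $Z\subseteq C$ with $|Z|\le|C|/2$, at least $n^{0.7}|Z|$ edges between $Z$ and $C-Z$ are reserved.
\end{enumerate}
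\end{lemma}

\begin{proof}
We begin with an estimate that is used three times. Take a set of $h\le n$ vertices. For each $x$ in it, take an edge $e_x$ at $x$, and possibly a second edge $f_x\ne e_x$ at $x$. Call $x$ {\bf good} if $e_x$ leaves $x$ and $f_x$, when it is defined, enters $x$.

Suppose that neither edge is fixed. Then either the two edges are directed independently, or they are twins and so form a directed path through $x$. In both cases, $x$ is good with probability at least $0.24$. Thus the expected number of good vertices is at least $0.24h-O(1)$. This number depends on at most $2h$ choices, and each of them changes it by at most 4. By Theorem \ref{thm:mcd}, we obtain:
\begin{enumerate}[(i)]
\item there are at least $h/5-n^{0.6}$ good vertices with probability $1-e^{-\Omega(n^{0.2})}$;
\item if $h\to\infty$, there are at least $h/5$ good vertices with probability $1-o(1)$.
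\end{enumerate}
The same is true with `enters' and `leaves' exchanged.

For (a), apply (i) to the neighbours $x\ne v$ of $u$, with $e_x=xu$ and with $f_x=xv$ if this edge exists. Then take a union bound over $u$ and $v$.

For (b), the edges between $X$ and $Y$ involve at least $2.4n$ choices. Each of these yields an arc from $Y$ to $X$ with probability at least $0.49$. There are at most $3^n$ pairs $(X,Y)$, and $3^n\cdot0.51^{2.4n}=o(1)$.

For (c), the expected number of edges of $M^*$ directed from $Y^*$ to $X^*$ is $|M^*|/2-O(n^{0.8})$, and Theorem \ref{thm:mcd} applies. For the other two statements, use (i) with $e_x=xv$ and with $f_x$ the edge of $M^*$ at $x$. We omit the at most one vertex $x$ for which these edges coincide. The failure probabilities are small enough for a union bound over all sketches and all $v$.

For (d), note that a twin of an edge of $M_\pi$ is again in $M_\pi$, and that exactly one of the two is directed from $B$ to $A$. So $|M_\pi|/2-O(1)$ edges of $M_\pi$ are always directed from $B$ to $A$. Call $e\in J'_\pi$ {\bf useful} if $e$ is directed from $B$ to $A$ while the edges of $M_\pi$ that meet $e$ are directed from $A$ to $B$. The useful edges, together with the edges of $M_\pi$ directed from $B$ to $A$, form a matching.

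The at most three edges involved in this definition contain no two twins. Indeed, $e\notin M_\pi$, the edge of $M_\pi$ at the end of $e$ in $A$ is $\pi$-marked, and the one at its end in $B$ is not. Hence $e$ is useful with probability at least $1/8$, unless one of these edges is fixed. The expected number of useful edges is thus at least $|J_\pi|/24-O(1)$. This number depends on at most $3\sigma_\pi$ choices, each changing it by at most 2. Since $\sigma_\pi\to\infty$, Theorem \ref{thm:mcd} shows that it is within $\sigma_\pi^{2/3}$ of its expectation with probability $1-o(1)$. There are only $O(1)$ splits.

For (e), let $w\in W\cap B$ have a neighbour in $A-U$. By (\ref{eq:many}), its number of neighbours $x$ in $A-U$ tends to infinity. By (\ref{eq:matching}), each such $x$ has at most one edge $f_x$ to $B-W$. Apply the reversed form of (ii) with $e_x=xw$. The case $w\in W\cap A$ is symmetric, and there are only $O(1)$ cases in all.

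For (f), the excess of a vertex has expectation $O(1)$ and depends on at most $n$ choices, so the first statement follows from Theorem \ref{thm:mcd}. For the second, (\ref{eq:expand}) and $|U|=O(1)$ give $e(Z,C-Z)\ge\alpha^2n|Z|/10$. By Chernoff's bound, fewer than $n^{0.7}|Z|$ of these edges are reserved with probability $e^{-\Omega(n^{0.8}|Z|)}$. There are at most $n^{z}$ sets $Z$ of size $z$, so a union bound finishes the proof.
\end{proof}

\subsection{Completing the orientation}

From now on, we fix an outcome $D_0$ with properties (a)--(f).

\begin{lemma}\label{lem:complete}
The partial orientation $D_0$ extends to a smooth orientation $D$ of $G$. The set $T$ is $k$-strong in the orientation of $G'$ induced by $D$.
\end{lemma}

\begin{proof}
Every bundle is completely directed in $D_0$, with the same number of arcs in each direction as in $D'$. This proves the second statement for any extension. It also shows that the vertices of $U$ already have excess $0$ or $\pm1$.

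Let $C$ be a core. The sum $s=\sum_{v\in C}\exc_{D_0}(v)$ is the excess of the corresponding terminal in $D'$. So $s\in\{0,\pm1\}$, and $s$ has the same parity as the number of vertices of odd degree in $C$. We can therefore choose values $b(v)\in\{0,\pm1\}$ for $v\in C$ with $b(v)\equiv d_G(v)\pmod2$ and $\sum_{v\in C}b(v)=s$.

Let $R$ be the graph of reserved edges on $C$ and put $g=b-\exc_{D_0}$. Then $g(v)\equiv d_R(v)\pmod2$, the values of $g$ sum to zero, and $|g(v)|\le n^{0.6}+1$. Property (f), applied to the smaller of $Z$ and $C-Z$, verifies the cut condition of Theorem \ref{thm:hakimi}. Orienting $R$ with excess $g$ gives every $v\in C$ total excess $b(v)$.
\end{proof}

\section{The main proof}\label{sec:main}

Since $G$ is a counterexample, $D$ is not $k$-strong. So there is a partition $V=X\cup S\cup Y$ with $X,Y\ne\emptyset$ and $|S|<k$ such that
\begin{equation}\label{eq:cut}
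\text{$D$ has no arc from $Y$ to $X$.}
\end{equation}
In Section \ref{sec:locate}, we show that this cut follows one of the splits. In Section \ref{sec:exclude}, we show that no split admits such a cut.

\subsection{Locating the cut}\label{sec:locate}

\begin{lemma}\label{lem:locate}
We have $|X|,|Y|\ge\alpha n/6$. Moreover, there is a split $\pi=(A,B)$ with $X\subseteq A-L_\pi$ and $Y\subseteq B-L_\pi$.
\end{lemma}

\begin{proof}
As $D$ is smooth, every vertex has at least $k$ in-neighbours. For a vertex of $X$, they all lie in $X\cup S$. So $X$ contains two vertices $u$ and $v$. By (a), these have at least $k+\delta/6$ in-neighbours together, and hence $|X|\ge\delta/6\ge\alpha n/6$. The same argument applies to $Y$.

Say that a sketch {\bf fits} if $|X-X^*|\le n^{0.6}$ and $|Y-Y^*|\le n^{0.6}$.

\begin{claim}\label{cl:fit}
Some untrimmed sketch fits.
\end{claim}

\begin{proof}
By (b), we have $e(X,Y)<5n$. Let $X_0$ be the set of vertices of $X$ with at most $\sqrt n$ neighbours in $Y$. Then $|X-X_0|\le5\sqrt n$. So every vertex of $X_0$ has at least $\delta-k-6\sqrt n\ge\alpha n/3$ neighbours in $X_0$. If we sample $\lfloor\log^2n\rfloor$ vertices of $X_0$ uniformly and independently, a given vertex of $X_0$ has no sampled neighbour with probability $o(1/n)$. Hence there is a set $I\subseteq X_0$ with $|I|\le\log^2n$ and $X_0\subseteq N(I)$. It satisfies $|N(I)\cap Y|\le\sqrt n\log^2n$.

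Choose $I'\subseteq Y$ in the same way. For the sketch defined by $I$ and $I'$, we have $X-X^*\subseteq(X-X_0)\cup(N(I')\cap X)$, and similarly for $Y$.
\end{proof}

\begin{claim}\label{cl:small}
If a sketch fits, then $|S^*|=O(n^{0.9})$. Further, $d(v,Y^*)=O(n^{0.9})$ for all $v\in X$, and $d(v,X^*)=O(n^{0.9})$ for all $v\in Y$.
\end{claim}

\begin{proof}
Let $\widehat S=S\cup(X-X^*)\cup(Y-Y^*)$, so that $|\widehat S|<k+2n^{0.6}$. We have $S^*\subseteq\widehat S$, $X^*-\widehat S\subseteq X$ and $Y^*-\widehat S\subseteq Y$. Fix $v\in X$. By (\ref{eq:cut}), the set $\widehat S$ contains an end of every edge of $M^*$ that is directed from $Y^*$ to $X^*$. It also contains every in-neighbour of $v$ in $Y^*$. The in-neighbours counted in (c) are not ends of such edges. Using (c) and Proposition \ref{prop:sketch}, we obtain
\[
k+2n^{0.6}>|S^*|+\frac{|M^*|}2+\frac{d(v,Y^*)}5-2n^{0.9}\ge k+\frac{|S^*|}2+\frac{d(v,Y^*)}5-2n^{0.9}.
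\]
This proves the first two bounds. The third one follows in the same way from the last statement in (c).
\end{proof}

Take the sketch from Claim \ref{cl:fit}. By Claim \ref{cl:small}, trimming removes no vertex of $X\cap X^*$ or $Y\cap Y^*$. So the trimming fits as well, and we now denote it by $(X^*,Y^*)$. It satisfies $e(X^*,Y^*)\le n^{1.95}$, and $|S^*|=O(n^{0.9})$ by Claim \ref{cl:small}. Thus $e(X^*,V-X^*)=o(n^2)$. By (\ref{eq:expand}), every part has either only $o(n)$ vertices outside $X^*$ or only $o(n)$ vertices inside $X^*$.

Let $A$ be the union of the parts of the first kind and let $B=V-A$. Then $|A-X^*|=o(n)$ and $|B-Y^*|=o(n)$. By Claim \ref{cl:small}, every vertex of $X$ has $o(n)$ neighbours in $B$, and every vertex of $Y$ has $o(n)$ neighbours in $A$. Since each vertex has at least $\alpha^2n/4$ neighbours in its own part, we get $X\subseteq A$ and $Y\subseteq B$. So $\pi=(A,B)$ is a split, and no vertex of $X\cup Y$ lies in $L_\pi$.
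\end{proof}

\subsection{Excluding the cut}\label{sec:exclude}

\begin{proof}(of Theorem \ref{thm:main})
Let $\pi=(A,B)$ be the split from Lemma \ref{lem:locate}. By (\ref{eq:cut}), every arc from $B$ to $A$ has an end in $S$. We show that $|S|\ge k$ in both cases, which is a contradiction.

\begin{case}
$\pi$ is loose.
\end{case}

We first prove that
\begin{equation}\label{eq:konig}
|L_\pi|+|M_\pi|\ge2k-|J_\pi|/100.
\end{equation}
Put $j=2k-|L_\pi|-|M_\pi|$. We may suppose that $j>0$. Let $Q$ be a vertex cover of $G_\pi$ of size $|M_\pi|$. As $|L_\pi\cup Q|<2k$, this set does not separate $G$. So it contains $A$ or $B$, say $A$; the other case is symmetric.

Then $|A\cup L_\pi|\le2k-j$, so every vertex of $A-L_\pi$ has degree at least $j+1$ in $G_\pi$. Since $|A-L_\pi|\ge|X|\ge\alpha n/6$, the graph $G_\pi$ has at least $j\alpha n/6$ edges outside $M_\pi$. All of them meet $V(J_\pi)$, and $G_\pi$ has maximum degree less than $\beta n$. Hence $j\alpha n/6\le2|J_\pi|\beta n$, which gives (\ref{eq:konig}).

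The set $S$ contains $L_\pi$ and an end of each edge of the matching in (d). Therefore
\[
|S|\ge|L_\pi|+\frac{|M_\pi|}2+\frac{|J_\pi|}{24}-o(\sigma_\pi)\ge k+\frac{|L_\pi|}2+\frac{|J_\pi|}{30}-o(\sigma_\pi)\ge k.
\]

\begin{case}
$\pi$ is tight.
\end{case}

Let $S_1$ consist of the vertices of $W\cap Y$ with a neighbour in $A-U$ and the vertices of $W\cap X$ with a neighbour in $B-U$. Let $F$ be the set of arcs of $D$ from $B-W$ to $A-W$ that have an end in $S-U$. In the orientation of $G'$ induced by $D$, delete the non-terminals in $(S\cap U)\cup S_1$ and the arcs in $F$.

We check that no arc from $B$ to $A$ remains. Suppose that $ba$ is such an arc, viewed as an arc of $D$. One of its ends is in $S$. This end is not in $U$, as it would have been deleted. By symmetry, say that $a\in S-U$. If $b\in W$, then $b\notin S$, so $b\in Y$ and hence $b\in S_1$, which is impossible. Thus $b\notin W$ and $ba\in F$, which is impossible as well.

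Both $A$ and $B$ contain a core. Since $T$ is $k$-strong by Lemma \ref{lem:complete}, it follows that
\begin{equation}\label{eq:count}
|S\cap U|+|S_1|+|F|\ge k.
\end{equation}

It remains to assign distinct vertices of $S-U$ to the members of $F$ and $S_1$. To each arc of $F$, assign one of its ends in $S-U$. These vertices are distinct by (\ref{eq:matching}). For $w\in S_1\cap Y$, property (e) provides at least $|W|$ out-neighbours of $w$ in $A-U$ that are not ends of arcs of $F$. They are not in $X$ by (\ref{eq:cut}), and they are not in $Y$ as $Y\subseteq B$. So they lie in $S-U$. In the same way, every $w\in S_1\cap X$ has at least $|W|$ in-neighbours in $S-U$ that are not ends of arcs of $F$. As $|S_1|\le|W|$, we can choose distinct such vertices for the members of $S_1$ greedily.

Hence $|S-U|\ge|S_1|+|F|$, and (\ref{eq:count}) yields $|S|\ge k$. This completes the proof of Theorem \ref{thm:main}.
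\end{proof}

\section{Arc reversals and open problems}\label{sec:rem}

Given a digraph, every arc agrees either with a chosen orientation of its underlying graph or with the converse of that orientation. The converse of a $k$-strong digraph is $k$-strong. So Theorem \ref{thm:main} gives the following sufficient condition for the reversal problem studied in \cite{BHK}.

\begin{corollary}
Let $\alpha>0$ and let $D$ be an oriented graph on $n\ge n_0(\alpha)$ vertices whose underlying graph is $2k$-connected and has minimum degree at least $\alpha n$. Then $D$ can be made $k$-strong by reversing at most half of its arcs.
\end{corollary}

Our argument does not settle Conjecture \ref{conj} in general, and as written it gives no explicit value of $n_0$. Density is essential in Section \ref{sec:parts}. There, the bounded number of splits lets us separate the tight ones from the loose ones by an unbounded gap. Without this gap, the edges fixed for the tight splits could use up the slack of the loose splits.

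\begin{problem}
Is there an $\varepsilon>0$ such that Conjecture \ref{conj} holds for all large graphs with $k\ge n^{1-\varepsilon}$?
\end{problem}

Jackson and Thomassen also conjectured that every $2k$-strong digraph has a spanning $k$-strong subdigraph without 2-cycles, see \cite{T89}. Lemma \ref{lem:pair} depends on Theorem \ref{thm:HO}, which concerns undirected graphs, so our proof does not cover this version.

\begin{problem}
Does the directed conjecture hold for all large digraphs on $n$ vertices whose in-degrees and out-degrees are at least $\alpha n$?
\end{problem}

\end{document}
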